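\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eorb}{e_{\rm orb}}
\begin{document}
\title[Five singular fibres]{Semi-stable families of curves over $\P^1$ with five singular fibres and Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to\P^1$ be a non-isotrivial family of semi-stable curves of genus $g$ over $\C$, with $X$ smooth and relatively minimal, and let $S\subset\P^1$ be its set of critical values. Szpiro asked how small $S$ can be. We write $s(g)$ for the minimum of $\#S$ in genus $g$. Beauville \cite{B1} proved that $\#S\geq4$. He also showed \cite{B2} that there are exactly six elliptic families with four singular fibres, all of them modular. For $g\geq 2$, Tan's strict Arakelov inequality \cite{Tan} and a construction of Beauville give
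$$5\leq s(g)\leq 6.$$
So the question is for which $g$ five singular fibres are possible. Tan, Tu and Zamora \cite{TTZ} posed the problem of classifying these families, and proved that $X$ is then birationally ruled.

Let $F$ be a general fibre of such a family. Casta\~neda and Zamora \cite{CZ} showed that either $(K_X+F)^2=0$, or $X$ is rational and $g\leq17$. For $X$ rational and $F$ non-hyperelliptic, Casta\~neda-Salazar, Mendes Lopes and Zamora \cite{CMZ} lowered the bound to $g\leq 11$. They reduced the possibilities to trigonal pencils, pencils of plane quintics, and bi-anticanonical pencils on weak del Pezzo surfaces. The only non-hyperelliptic example with $g\geq4$ recorded there is the Wiman-Edge pencil, of genus $6$. These results do not bound $g$ when $(K_X+F)^2=0$.

In this note we solve the classification problem for $g\geq8$, and for non-hyperelliptic families of genus $7$. To state the result, put
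$$\varphi(x)=\frac{x^4+2\sqrt{-3}\,x^2+1}{x^4-2\sqrt{-3}\,x^2+1}.$$
The curves $\varphi(x)=t\varphi(y)$ form a pencil of genus $9$ on $\P^1\times\P^1$. Blowing up its base points gives a semi-stable family $f_9$ with five singular fibres (Example \ref{ex9}).

\begin{theorem}\label{main}
Suppose that $f$ has five singular fibres and that $g\geq7$. If $g=7$, suppose also that $F$ is not hyperelliptic. Then $g=9$, and $f$ is isomorphic to $f_9$ after an automorphism of the base.
\end{theorem}

The proof passes through a modularity statement parallel to Beauville's. Let $\sH$ denote the upper half plane.

\begin{theorem}\label{modular}
Suppose that $f$ has five singular fibres, that $g\geq6$, and that $F$ is not hyperelliptic. Then:

{\bf a)} $f$ is obtained from a pencil in $|-2K_Y|$ with $4g-4$ distinct base points, on a weak del Pezzo surface $Y$ of degree $g-1$.

{\bf b)} $\P^1\setminus S$ covers a Teichm\"uller curve generated by a quadratic differential with simple zeros, and
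$$\P^1\setminus S\simeq\sH/\Gamma$$
for a subgroup $\Gamma$ of index $18$ in $PSL_2(\Z)$.
\end{theorem}

Together with examples in genus $4$ and $5$, Theorem \ref{main} answers Szpiro's question in every genus but one.

\begin{corollary}\label{cor}
One has $s(g)=5$ for $g=2,3,4,5,6,9$, and $s(g)=6$ for $g=8$ and for all $g\geq10$.
\end{corollary}

\begin{remark}
i) We do not determine $s(7)$. It equals $6$ unless there is a hyperelliptic family of genus $7$ with five singular fibres, and the inequality of Section 5 is too weak to exclude one. Nor do we classify the families of genus at most $6$.

ii) For $\#S=5$ the Arakelov inequality for $f_*\omega_{X/\P^1}$ is strict. But in the non-hyperelliptic case an auxiliary family of cyclic covers reaches its Arakelov bound. This is contradictory for trigonal pencils and plane quintics (Section 2), and forces modularity on del Pezzo surfaces (Section 3). The genus is then found by counting rectangles on a flat surface (Section 4).

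iii) We split off a sub Higgs bundle in the case of equality as in \cite{STZ} and \cite{VZ}. The relation between this equality and Teichm\"uller curves is due to M\"oller \cite{Mo} for abelian differentials; for pluricanonical forms see Hu, L\"u and Zuo \cite[Theorem B]{HLZ}. A flat model of the Wiman-Edge pencil is given in \cite{FL}. In Section 5 we put a curve into the boundary with a small coefficient, a device used by Langer \cite{La} and Miyaoka \cite{Mi} to bound canonical degrees.
\end{remark}

\section{Adjunction and three types of pencils}

In Sections 1--5 we assume that $S=\{s_1,\dots,s_5\}$ and $g\geq6$. We take a coordinate $t$ on $\P^1$ for which $\infty$ is a general point, and put $P(t)=\prod(t-s_i)$.

Let $W$ be a smooth projective surface and $D$ a $\Q$-divisor with coefficients in $[0,1]$. The orbifold Euler number $\eorb(W,D)$ is the Euler number of $W$ counted with weights. A point off $D$ has weight $1$, and a smooth point of the support lying on a component of coefficient $a$ has weight $1-a$. A singular point $x$ of the support has a local weight $e_x$, which is $(1-a)(1-a')$ at a normal crossing.

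\begin{theorem}[Langer {\cite[Theorem 0.1 and (0.2.3)]{La}}]\label{langer}
If $(W,D)$ is log canonical and a multiple of $K_W+D$ is effective, then
$$(K_W+D)^2\leq3\,\eorb(W,D),\qquad e_x\leq\big(1-\tfrac12{\rm mult}_xD\big)^2.$$
\end{theorem}

Moreover $e_x\leq0$ if $x$ lies on a smooth component of coefficient $1$. Indeed, a local cyclic cover of any degree $m$ branched along that component multiplies $e_x$ by $m$ \cite[Lemma 7.1]{La}, so $me_x\leq1$.

The next lemma is essentially contained in \cite{CZ} and \cite{CMZ}.

\begin{lemma}\label{types}
There is a birational morphism $\pi:X\to Y$ onto a smooth surface, which maps the smooth fibres isomorphically and the singular fibres onto nodal curves, such that $C=\pi(F)$ is of one of the following types.

{\bf (A)} $-K_Y$ is nef and big, $d:=K_Y^2=g-1$, and $C\in|-2K_Y|$. The fibres of $f$ have $7d+12$ nodes in all.

{\bf (B)} $K_Y+\frac23C\equiv\beta G$. Here either $G$ is a ruling of a Hirzebruch surface, $C\cdot G=3$ and $\beta=(g-4)/3$, or $G$ is a line in $\P^2$, $C\cdot G=5$ and $\beta=1/3$.

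{\bf (C)} $Y$ is a $\P^1$-bundle over a curve $B$, and $C\cdot G=2$ for a ruling $G$.
\end{lemma}

\begin{proof}
We contract $(-1)$-curves having intersection number $1$ with the image of $F$, as long as possible. Such a curve either meets a member of the pencil once transversally, or lies in it and passes through two of its nodes. So the members remain nodal. With $A=K_Y+C$ we have $K_X+F=\pi^*A$. By relative minimality, every $(-1)$-curve on $Y$ then meets $C$ at least twice.

By \cite{TTZ}, $X$ is birationally ruled. If $\gamma$ is its irregularity, Noether's formula shows that the fibres have
$$e_f=8g+4-12\gamma-A^2$$
nodes. The divisor $K_X+F$ is effective because $\deg f_*\omega_{X/\P^1}>0$. Theorem \ref{langer} for $D=\frac45f^{-1}(S)$ reads $A^2\leq 3e_f/25$, an inequality of Tan \cite{Tan}. Thus
\begin{equation}\label{tan}
7A^2\leq6g+3-9\gamma.
\end{equation}

Suppose that $2K_Y+C$ is nef. Then $A$ is nef, and
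$$0\leq(2K_Y+C)\cdot A=2A^2-2g+2.$$
By (\ref{tan}) we get $A^2=g-1$, and the Hodge index theorem gives $2K_Y+C\equiv0$. This is type (A).

Otherwise there is a $K_Y$-negative extremal ray on which $2K_Y+C$ is negative. Then $C$ is a plane curve of degree at most $5$, hence a quintic, or $Y$ is a $\P^1$-bundle with $C\cdot G\leq3$. The case $C\cdot G=1$ is isotrivial. If $C\cdot G=3$, then $(3K_Y+2C)^2=0$ gives $A^2=g-2+\gamma$, so $\gamma=0$ by (\ref{tan}). Intersecting with $A$ gives the value of $\beta$.
\end{proof}

\section{Rank-2 splitting and trigonal pencils}

Let $\V$ be a polarized complex variation of Hodge structure (VHS) on a domain in $\C$, with only two adjacent Hodge types. We write $\nabla$ and $\theta$ for the connection and the Higgs field in the direction $\partial/\partial t$, and $\|\ \|$ for the Hodge norm. Let $\eta$ be a nowhere vanishing holomorphic section of the first Hodge bundle. It may be multivalued up to roots of unity.

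\begin{lemma}\label{split}
If $\theta\eta\equiv0$, then $\log\|\eta\|$ is subharmonic. Otherwise
$$\psi=\log\|\eta\|+\log\|\theta\eta\|$$
is subharmonic. If $\psi$ is harmonic, then $\eta$ and $\nabla\eta$ span a flat sub bundle of rank two. In that case
$$\partial_t\partial_{\bar t}\log\|\eta\|^2=-\|\theta\eta\|^2/\|\eta\|^2,$$
and the coordinates $u_1,u_2$ of $\eta$ in a flat basis of this sub bundle satisfy $|u_1u_2'-u_2u_1'|={\rm const}\cdot e^{\psi}$.
\end{lemma}

\begin{proof}
By the curvature formula for the Hodge metric, a holomorphic line killed by the Higgs field has semi-negative curvature. If its curvature vanishes, the line is flat for $\nabla$ (see \cite[Chapter II]{G} and the proof of \cite[Lemma 1.1]{STZ}). We apply this to $\eta$, respectively to $\eta\wedge\theta\eta$ in the Higgs bundle of $\bigwedge^2\V$. In the harmonic case the polarization has signature $(1,1)$ on the span of $\eta$ and $\nabla\eta$, with Gram determinant $-e^{2\psi}$. Both formulas follow.
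\end{proof}

\begin{lemma}\label{trigonal}
Type {\rm (B)} does not occur.
\end{lemma}

\begin{proof}
If $\beta\notin\Z$, put $\beta_1=\beta$. Otherwise write $\beta=\beta_1+\beta_2$ with $\beta_1=1/2$. Choose general members $G_j\in|G|$. They are disjoint, avoid the base points of the pencil $\{C_t\}$, and are transversal to its singular members. Let $T$ be the set of $t$ for which $C_t$ is tangent to some $G_j$. It is finite, non-empty and disjoint from $S$, and we may assume $\infty\notin T$. The order of contact $e$ is $2$ in the plane. It is $2$ or $3$ in the ruled case, where $\beta_j\geq1/2$. So at each point of tangency
\begin{equation}\label{c}
c:=\beta_j+\tfrac13+\tfrac1e>1.
\end{equation}

Let $\eta_\infty$ be a multivalued $2$-form on $Y$ with divisor $\sum\beta_jG_j-\frac23C_\infty$, and put
$$\eta_t=(f-t)^{-2/3}\eta_\infty.$$
For $t\notin S\cup T$ this is a holomorphic $2$-form on a cyclic cover of $Y$, branched along the normal crossing divisor $C_t+\sum G_j$. Let $\V$ be the eigenspace of the second cohomology which contains it.

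A holomorphic $2$-form with the conjugate character has a pole of order at most $1/3$ along $C_t$, and in the plane also along $G_1$. There is no such form, because $(K_Y+\frac13C+\frac13G)\cdot G<0$. So $\V$ has only the types $(2,0)$ and $(1,1)$. We estimate $\eta$ and $\theta\eta$ at the punctures.

At infinity, $t^{2/3}\eta$ is holomorphic in $1/t$. Thus $\|\eta\|=O(|t|^{-2/3})$ and $\|\theta\eta\|=O(|t|^{-8/3})$.

At $s_i$ the covers acquire singularities $w^3=xy+\epsilon(t)$ over the nodes, and are equisingular elsewhere. After the base change $t-s_i=z^3$ each $\epsilon$ is a cube, so these singularities have a simultaneous resolution. Hence $\V$ and $\eta$ extend over $z=0$, and
$$\|\eta\|=O(1),\qquad\|\theta\eta\|=O(|t-s_i|^{-2/3}).$$

Let $t_0\in T$ and $\tau=t-t_0$. At a point of tangency choose coordinates with $G_j=\{y=0\}$ and $f-t_0=y+x^e$. Then
$$\eta=h\,y^{\beta_j}(y+x^e-\tau)^{-2/3}dx\wedge dy$$
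for a unit $h(x,y)$. Lift $\partial_t$ to a $C^\infty$ vector field of type $(1,0)$ which is tangent to $\{f=t\}$, equals $\partial_t+\partial_y$ near the points of tangency, and is tangent to the $G_j$ outside slightly larger neighbourhoods. The Lie derivative of $\eta$ represents $\nabla\eta$. Since $\beta_j>0$, it is a smooth relative form on the covers away from the points of tangency. Near them it is a holomorphic multiple of
$$y^{\beta_j-1}(y+x^e-\tau)^{-2/3}dx\wedge dy.$$
If $y$ and $\tau$ have weight $1$ and $x$ has weight $1/e$, this form is homogeneous of weight $c-1>0$. So its $L^2$-norm is bounded uniformly in $\tau$, and on a semi-stable model the Lie derivative is a relative form with logarithmic poles. By \cite{St} and \cite{Sch}, the periods and the Hodge norm of $\nabla\eta$ grow at most like a power of $|\log|\tau||$. The same holds for $\eta$.

A subharmonic function on a punctured disc which is at most $o(|\log|\tau||)$ is bounded above near the puncture. If $\theta\eta\equiv0$, then $\log\|\eta\|$ is therefore bounded above, hence constant, although it tends to $-\infty$ at infinity. So $\theta\eta\not\equiv0$. By the three estimates, the subharmonic function
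$$\psi+\tfrac23\log|P(t)|$$
is bounded above; at infinity the exponents add up to $-\frac23-\frac83+\frac{10}3=0$. Hence it is constant. By Lemma \ref{split} the periods of $\eta$ span a space of dimension two, whose Wronskian is bounded away from $0$ near $t_0\in T$.

For small $\tau>0$ consider the chain $0\leq y\leq\tau-x^e$, where $x$ runs radially from one $e$-th root of $\tau$ to $0$ and then to the next root. Its boundary lies in $C_t\cup G_j$, along which the character is non-trivial. So it defines a period $u_1$ of $\eta$. The Beta integral shows that $u_1$ is $\tau^c$ times a power series in $\tau^{1/e}$ with non-zero constant term. For any other period $u_2$, both $u_2$ and $u_2'$ have logarithmic growth. By (\ref{c}), $u_1u_2'-u_2u_1'$ tends to $0$, a contradiction.
\end{proof}

\section{Teichm\"uller curves and splitting over $\Q$}

In this section and the next, $f$ is of type (A). Then $2K_X+F$ is linearly equivalent to the exceptional divisor $E=K_X-\pi^*K_Y$, that is,
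$$\omega_{X/\P^1}^2\simeq\sO_X(E)\otimes f^*\Omega^1_{\P^1}(\log S).$$
This gives quadratic differentials $q_t$ on the fibres $F_t$, holomorphic for $t\in\C$ and vanishing to order $3$ at infinity. On the smooth fibres their zeros lie on disjoint sections and have constant multiplicities.

\begin{lemma}\label{teich}
The universal cover of $\P^1\setminus S$ maps isomorphically onto the Teichm\"uller disc generated by $q_t$. The zeros of $q_t$ are simple.
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{q_t}$, a holomorphic $1$-form on the canonical double cover of $F_t$. Let $\mu$ be an extremal Beltrami differential representing $\partial_t$ in the Teichm\"uller space of $F_t$ with the zeros marked. Let $\lambda|dt|$ be the Poincar\'e metric of curvature $-4$ on $\P^1\setminus S$. Since $\theta\eta$ is the class of $\mu\eta$, and the Teichm\"uller metric is the Kobayashi metric \cite{Ro}, we have
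\begin{equation}\label{royden}
\|\theta\eta\|\leq\|\mu\|_\infty\|\eta\|\leq\lambda\|\eta\|.
\end{equation}
Now $\|\eta\|^2=2\int|q_t|$ is $O(|\log|t-s_i||)$ at $s_i$ and $O(|t|^{-3})$ at infinity. As before, $\theta\eta\not\equiv0$. By (\ref{royden}) the function $\psi+\log|P|$ is bounded above, hence constant. So
$$\|\theta\eta\|/\|\eta\|={\rm const}\cdot|P|^{-1}\|\eta\|^{-2}.$$
By Lemma \ref{split} this defines a metric of curvature $-4$. It is complete by the bound on $\|\eta\|$, so it equals $\lambda$. Thus both inequalities in (\ref{royden}) are equalities. Hence $|\mu|$ is constant and $\mu\eta$ is anti-holomorphic, so $\mu$ is a constant multiple of $\bar q_t/|q_t|$, of norm $\lambda$. This proves the first assertion.

At a cusp of a Teichm\"uller curve the flat surface decomposes into parallel cylinders, and the stable limit is obtained by pinching their core curves (\cite{Ve}, \cite{Ma}). In particular the zeros stay away from the nodes of the stable fibres. An infinitely near base point would give a section of zeros meeting a vertical $(-2)$-curve, that is, passing through such a node. So the $4d$ base points are distinct.
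\end{proof}

Thus the monodromy acts on a fixed flat surface $(F,q)$ by affine maps. Their derivatives form a Fuchsian group $\Gamma$ with $\P^1\setminus S\simeq\sH/\Gamma$. Let $\V^-$ be the anti-invariant part of the weight-1 VHS of the canonical double covers.

\begin{lemma}\label{rank}
The Higgs field of $\V^-$ has constant rank on $\P^1\setminus S$.
\end{lemma}

\begin{proof}
Let $C$ be any smooth member of the pencil, identified with its fibre. The Hodge components of $\V^-$ are $H^0(\omega_C^2)$ and $H^1(T_C)$. The Higgs field is the cup product with the class of
$$0\to T_C(-E)\to T_X(-\log E)|_C\to\sO_C\to0.$$
We have $T_X(-\log E)\simeq\pi^*T_Y(-E)$ and $\sO_C(E)\simeq\omega_C^2$. Twisting by $E$, we see that the kernel of the Higgs field is $H^0(T_Y|_C)$. We claim that this equals $H^0(T_Y)$. It suffices to show that
\begin{equation}\label{map}
H^1(T_Y(-C))\to H^1(T_Y)
\end{equation}
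is bijective. By Serre duality and $\Omega^1_Y(-K_Y)\simeq T_Y$, both spaces have the same dimension.

Let $R$ be the union of the $(-2)$-curves of $Y$, and $m$ their number. A weak del Pezzo surface of degree $d\geq5$ has $\dim{\rm Aut}(Y)=2d-10+m$; see the table in \cite{CP}. Since $\chi(T_Y)=2d-10$ and $H^2(T_Y)=0$, this gives $h^1(T_Y)=m$. By \cite[\S1]{BW}, the local cohomology $H^1_R(T_Y)$ has dimension $m$ and injects into $H^1(T_Y)$. This isomorphism factors through (\ref{map}), because $C\cap R=\emptyset$. So (\ref{map}) is surjective.
\end{proof}

\begin{lemma}\label{arith}
The group $\Gamma$ preserves a lattice in $\R^2$. For any such lattice it has index $18$ in $PSL_2(\Z)$.
\end{lemma}

\begin{proof}
We use M\"oller's decomposition \cite[\S2]{Mo}. After a finite \'etale cover of $\P^1\setminus S$, the VHS $\V^-$ has a direct summand $\LL_1\oplus\dots\oplus\LL_r$ defined over $\Q$. Here $\LL_1$ is spanned by ${\rm Re}\,\eta$ and ${\rm Im}\,\eta$, and the $\LL_i$ are its Galois conjugates. They are real VHS of rank two, and remain pairwise non-isomorphic on every further finite \'etale cover.

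The local monodromies of $\LL_i$ at the cusps are unipotent and non-trivial, since those of $\LL_1$ are. So the Higgs field of $\LL_i$ is not identically zero. By Lemma \ref{rank} and semicontinuity it vanishes nowhere. Hence the period map $\sH\to\sH$ of $\LL_i$ is unramified. At each cusp it has the form $\tau\mapsto a\tau+O(1)$ with $a>0$, so it pulls back the Poincar\'e metric to a complete metric. It is therefore an isomorphism, and $\LL_i\simeq\LL_1$ up to a character of order at most two.

It follows that $r=1$. So $\LL_1$ is defined over $\Q$, and the periods of $\eta$ form a lattice, which $\Gamma$ preserves. The index is the ratio of the areas $6\pi$ and $\pi/3$.
\end{proof}

\section{Cylinders and subgroups of index 18}

In this section $d\geq6$. We identify a $\Gamma$-invariant lattice with $\Z^2$. The Farey tessellation descends to a triangulation $\mathcal T$ of the sphere, possibly with loops and multiple edges. Its vertices are the five cusps, and the valence $e_i$ of $s_i$ is the width of the cusp.

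Let $v\in\Z^2$ be a primitive vector belonging to $s_i$. In the direction $v$ the surface $(F,q)$ is a union of cylinders $\alpha$, bounded by $6d$ saddle connections. Let $w_\alpha$ and $h_\alpha$ be the circumference and height of $\alpha$, in a basis of $\Z^2$ starting with $v$. The local monodromy twists $\alpha$ exactly
$$k_\alpha=e_ih_\alpha/w_\alpha$$
times. So $k_\alpha$ is a positive integer, and $\alpha$ accounts for $k_\alpha$ nodes of the fibre. Put $r_i=\sum1/k_\alpha$, the sum over the cylinders of $s_i$. By Lemma \ref{types},
\begin{equation}\label{sum}
\sum_{i=1}^5r_i=7d+12-\sigma,\qquad\text{where}\quad\sigma=\sum_{\text{all }\alpha}\Big(k_\alpha-\frac1{k_\alpha}\Big)\geq0.
\end{equation}

\begin{lemma}\label{rect}
Let $v,v'$ be primitive vectors belonging to $s_i,s_j$, with $|\det(v,v')|=m>0$. In the basis $v,v'$, the saddle connections of these two directions cut $F$ into $I\geq6d$ rectangles. Their widths $x$ and heights $h$ satisfy
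$$\sum x/h=me_ir_i,\qquad\sum h/x=me_jr_j.$$
In particular $(6d)^2\leq I^2\leq m^2e_ie_jr_ir_j$.
\end{lemma}

\begin{proof}
Six corners meet at each of the $4d$ zeros, so $4I\geq24d$. In the given basis a cylinder $\alpha$ of direction $v$ has height $h_\alpha/m$. Its rectangles therefore contribute $mw_\alpha/h_\alpha=me_i/k_\alpha$ to the first sum. The second sum is symmetric, and the last inequality is Cauchy-Schwarz.
\end{proof}

\begin{lemma}\label{bipyramid}
The lattice can be chosen so that $\mathcal T$ is the triangular bipyramid, with $(e_1,\dots,e_5)=(4,4,4,3,3)$.
\end{lemma}

\begin{proof}
Put $\rho_i=r_i/6d$. Since $d\geq6$, (\ref{sum}) gives $\sum\rho_i\leq3/2$. In the situation of Lemma \ref{rect} we say that $s_i$ and $s_j$ are joined by an arc of weight $\mu=m^2e_ie_j$. Then $\rho_i\rho_j\geq1/\mu$. Write $[\mu]$ for an arc between two distinct vertices, and $[\mu,\mu']$ for a path of two arcs through three distinct vertices. The sum of the $\rho_i$ over these vertices is at least
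$$2\sqrt{1/\mu},\qquad\text{respectively}\qquad2\sqrt{1/\mu+1/\mu'}.$$
An edge of $\mathcal T$ has $m=1$. The two vertices opposite to an edge are joined by an arc with $m=2$. The vertices lying across two different sides of a triangle are joined by an arc with $m=3$. We mark arcs with $m>1$ by a star.

A loop or a double edge encloses a vertex of valence at most $2$. If there is no such vertex, $\mathcal T$ is therefore the bipyramid. Otherwise $\mathcal T$ arises from a triangulation with four vertices by doubling an edge and filling in the bigon. One inserts either a loop at one end, enclosing a vertex of valence $1$, or a vertex of valence $2$ joined to both ends. We need the second operation only if $\mathcal T$ has no vertex of valence $1$.

There are six triangulations with four vertices \cite{B2}. They are listed in the first column below, and the second column lists the results, without repetition. The third column gives two disjoint paths in $\mathcal T$.

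\begin{center}\small
\begin{tabular}{l|l|l}
four vertices& valences of $\mathcal T$& disjoint paths\\ \hline
$3,3,3,3$&$5,5,3,3,2$&$[9],\ [10,10]$\\
&$7,4,3,3,1$&$[7],\ [9,12]$\\ \hline
$4,4,2,2$&$6,6,2,2,2$&\\
&$6,4,4,2,2$&$[8],\ [8,12]$\\
&$8,5,2,2,1$&$[8],\ [10,10]$\\
&$8,4,3,2,1$&$[8],\ [8,12]$\\
&$6,5,4,2,1$&$[6],\ [8]$\\ \hline
$6,3,2,1$&$8,3,3,2,2$&$[6],\ [6]$\\
&$11,3,2,1,1$&$[6],\ [11,11]$\\
&$10,3,2,2,1$&$[6],\ [10,20]$\\
&$10,4,2,1,1$&$[8],\ [10,10]$\\
&$10,3,3,1,1$&$[9],\ [10,10]$\\
&$7,5,3,2,1$&$[5],\ [6]$\\
&$7,7,2,1,1$&$[7],\ [7]$\\
&$7,6,3,1,1$&$[6],\ [7]$\\
&$6,6,4,1,1$&$[6],\ [6]$\\ \hline
$5,5,1,1$&$10,5,1,1,1$&$[5],\ [10,10]$\\
&$9,6,1,1,1$&$[6],\ [9,9]$\\
&$9,5,2,1,1$&$[5],\ [9]$\\
&$6,5,5,1,1$&$[5],\ [5]$\\ \hline
$8,2,1,1$&$12,3,1,1,1$&\\
&$12,2,2,1,1$&$[8^*],\ [8^*,12]$\\
&$13,2,1,1,1$&$[8^*],\ [9^*,13]$\\ \hline
$9,1,1,1$&$14,1,1,1,1$&$[9^*],\ [9^*,14]$
\end{tabular}
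\end{center}

Each entry of the third column gives $\sum\rho_i>3/2$, the smallest value being $4/\sqrt7$. Only $(12,3,1,1,1)$ and $(6,6,2,2,2)$ remain.

In these two cases the vertices of valence at most $3$ occupy exactly one corner of each triangle. So their primitive vectors form a single class $v$ modulo $2$, and $\Gamma$ preserves $\Z v+2\Z^2$. Passing to this lattice doubles the widths of these cusps and halves the others. This turns $(12,3,1,1,1)$ into $(6,6,2,2,2)$, and the latter into $(3,3,4,4,4)$.
\end{proof}

We fix this lattice and put
$$y_i=e_ir_i-6d,\qquad y=y_1+y_2+y_3.$$
For each edge $ij$, Lemma \ref{rect} gives $y_i+y_j\geq0$. If equality holds, then $I=6d$ and all the rectangles are squares.

Let $(1,0)$ belong to $s_4$. The vectors $(j,1)$, $j=1,2,3$, belong to its three neighbours, which we number accordingly. Write a horizontal cylinder $\alpha$ as $\R/w\Z\times[0,h]$, so that $w=3h/k$. Let $Z,Z'\subset\R/w\Z$ be the sets of zeros on its bottom and top, with $a$ and $a'$ elements. Put $\bar a=(a+a')/2$; then $\sum_\alpha\bar a=6d$. The direction $(j,1)$ cuts $\alpha$ into
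\begin{equation}\label{cuts}
n_j\geq\#\big((Z+jh)\cup Z'\big)
\end{equation}
rectangles. Let $\Phi_\alpha$ be the sum of $h/x$ over these rectangles and over $j=1,2,3$. By Cauchy-Schwarz and Lemma \ref{rect},
\begin{equation}\label{Phi}
\Phi_\alpha\geq\frac k9(n_1+n_2+n_3)^2,\qquad
\sum_\alpha\Big(\Phi_\alpha-9\bar a+\frac{18}k\Big)=y+6y_4.
\end{equation}

\begin{lemma}\label{polar}
Every term of the sum in {\rm(\ref{Phi})} is non-negative. Hence $y+6y_4\geq0$, and likewise $y+6y_5\geq0$.
\end{lemma}

\begin{proof}
We may assume $a\geq a'$. Then $\Phi_\alpha\geq ka^2$, and
$$ka^2-9a+18/k=(ka-3)(ka-6)/k.$$
This is non-negative unless $ka\in\{4,5\}$, and then it is at least $-2$. If $a>a'$, we gain at least $9/2$ by replacing $a$ with $\bar a$. If $a=a'$ and $ka\in\{4,5\}$, then translation by $h$ has order $3$ and does not preserve $Z$. So $Z+jh=Z'$ for at most one $j$, and $\Phi_\alpha\geq k(a+\frac23)^2>ka^2+2$.
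\end{proof}

\begin{lemma}\label{square}
There is an edge $ij$ of $\mathcal T$ with $y_i+y_j=0$.
\end{lemma}

\begin{proof}
Assume that $y_i+y_j>0$ for all edges. Then $y>0$, and by (\ref{sum}) and Lemma \ref{polar}
\begin{equation}\label{Lambda}
\Lambda:=12-\frac{3d}2-\sigma=\frac y4+\frac{y_4+y_5}3\geq\frac{5y}{36}>0.
\end{equation}
So $d\leq7$. A cylinder with $k>1$ contributes at least $3/2$ to $\sigma$. At a cusp without such a cylinder, $y_i\equiv-6d\pmod{e_i}$.

{\bf Claim:} $\sigma=0$.

Otherwise $d=6$, exactly one cylinder has $k>1$, and $\Lambda\leq3/2$. Then $y\leq54/5$ and $y_4,y_5\geq-9/5$. Up to symmetry, this cylinder belongs to $s_1$ or to $s_5$. In the first case $y_4,y_5$ are non-negative multiples of $3$, and one of them is $0$. Hence $y_1>0$ and $y_2,y_3\geq4$, so $\Lambda>2$. In the second case $y_1,y_2,y_3$ are multiples of $4$ with positive pairwise sums, so $y=8$. One of them is then at most $0$, so $y_4\geq3$ and $\Lambda>2$ again. This proves the claim.

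Suppose $y_4\leq y_5$. If $d=7$, then $\Lambda=3/2$ forces $y_4=0$ and then $y_1=y_2=y_3=2$. If $d=6$, then $\Lambda=3$ and $8\leq y\leq20$. Thus $y_4\in\{0,-3\}$ and $y_1,y_2,y_3\geq4$. If $y_4=0$, these three equal $4$. If $y_4=-3$, then $y=20$ by Lemma \ref{polar}. Two cases remain. Let $I_j$ be the number of rectangles for the edge from $s_4$ to $s_j$.

Case 1). $d=6$, $y_4=-3$ and $y=20$. Some $y_j$ equals $4$, and then $I_j^2\leq33\cdot40<37^2$. So $I_j=36$, and by (\ref{cuts}) we have $Z+jh=Z'$ in every horizontal cylinder. The sum in (\ref{Phi}) equals $2$. If some $Z$ were not invariant under translation by $h$, its term would be at least
$$(a+\tfrac23)^2-9a+18>2.$$
So all the sets $Z$ are invariant, and the three directions give the same rectangles. Then $y_1=y_2=y_3$, which contradicts $y=20$.

Case 2). $y_4=0$ and $y_1=y_2=y_3\in\{2,4\}$. There are $2d$ horizontal cylinders, and $I_j\leq6d+1$ by Lemma \ref{rect}. In each cylinder consider the orbits of translation by $h$ which meet $Z\cup Z'$. Say that an orbit has type $(b,b')$ if it contains $b$ points of $Z$ and $b'$ points of $Z'$. Summing (\ref{cuts}) over $j$ and $\alpha$ gives
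$$\sum_{\rm orbits}\Big(\frac32(b+b')-bb'\Big)\leq\sum_j(I_j-6d)\leq3,\qquad\sum_{\rm orbits}(b+b')=12d.$$
The first summand is $0$ for the type $(3,3)$. It is $3/2$ for $\{b,b'\}=\{1,0\}$ or $\{3,2\}$, and larger otherwise.

If all orbits have type $(3,3)$, each cylinder has one orbit, all rectangles are squares, and $y_j=0$. So some orbit has another type. Since $6$ divides $12d$, there are exactly two such orbits, of types $\{1,0\}$ and $\{3,2\}$. The first cannot be alone in its cylinder. Hence each direction $(j,1)$ cuts every cylinder into three squares, except that one square, of side $h$, is divided into rectangles of widths $x$ and $h-x$. There are no further cuts, as $I_j\leq6d+1$.

Suppose that $x\neq h/2$. The cylinder of direction $(j,1)$ through the first rectangle has circumference $4x$, and all its other pieces are squares of side $x$. So $h/x$ is an integer. The same holds for $h/(h-x)$, which is impossible. Therefore $x=h/2$. Lemma \ref{rect} now gives $y_j=3$, a contradiction.
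\end{proof}

\begin{lemma}\label{nine}
One has $d=8$, and there is at most one family of type {\rm(A)} with $d=8$.
\end{lemma}

\begin{proof}
By Lemma \ref{square}, $F$ is tiled by $6d$ squares, necessarily equal, whose vertices are the zeros of $q$. Cutting them along parallel diagonals gives $12d$ triangles, nine at each vertex. The three directions of the sides form a Farey triangle, with widths $4,4,3$.

Let $a,b,c$ be the involutions of the set of triangles given by crossing the sides of these three directions, in this order. They generate a transitive group $G$. Going round a vertex gives $(abc)^3=1$. An orbit of two of the involutions is a cylinder in the third direction, made of $2e_i/k_\alpha$ triangles. Hence
$$a^2=b^2=c^2=(ab)^3=(bc)^4=(ca)^4=(abc)^3=1.$$

These relations define a group of order dividing $96$. Indeed, put $u=ab$. Then $\langle u,c\rangle$ is a quotient of the alternating group $A_4$. So $V=\langle c,ucu^{-1}\rangle$ has order dividing $4$ and is normalized by $u$. The group $V'=aVa=bVb$ is generated by $aca$ and $bcb$, and both commute with $c$. Conjugating by $u$, we see that $V$ commutes with $V'$. Thus $VV'$ is normal, its order divides $16$, and the quotient is generated by $a$ and $b$ and has order dividing $6$.

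So $12d$ divides $96$, and $d=8$. Moreover $G$ is defined by the above relations and acts simply transitively. This determines the triangulated flat surface. The rotations of the bipyramid are transitive on its faces, so $\Gamma$ is determined as well. The monodromy group is generated by the multi-twists at the cusps, and the smooth part of $f$ is the quotient by this group of the universal curve over the Teichm\"uller disc. Hence $f$ is determined.
\end{proof}

\section{Hyperelliptic families}

Let $B$ be a smooth projective curve of genus $\gamma$. A map
$$\phi:B\to{\rm Sym}^2\P^1=\P^2,\qquad x\mapsto\{t_1(x),t_2(x)\},$$
has a graph $D_\phi\subset B\times\P^1$, of degree $n=\deg\phi^*\sO(1)$ over $\P^1$. We call $\phi$ {\it admissible} if $D_\phi$ meets every curve $B\times\{t\}$ properly, with local intersection numbers at most $2$, and transversally for $t\notin S$.

Suppose that $f$ is of type (C). Then $K_Y+C$ is numerically a multiple of $G$. So the map $X\to B\times\P^1$, of degree two, contracts only $(-2)$-curves in fibres of $f$. Its Stein factorization is a double cover with nodal fibres over $\P^1$. The branch curve is therefore the union of an admissible graph $D_\phi$ and of $v\geq0$ lines $\{x\}\times\P^1$, where
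\begin{equation}\label{genus}
n+v=2g+2-4\gamma.
\end{equation}

Let $\phi$ be admissible, and let $x$ also denote a local coordinate on $B$. At a point with $t_1\neq t_2$, each $t_j$ is unramified, or simply ramified with value in $S$. We call $t_j$ {\it transverse} there if it is unramified with value in $S$. We count the following points of $B$.
\begin{itemize}
\item $\ell_i$ points where exactly one $t_j$ is transverse, with value $s_i$.
\item $p$ points where both $t_j$ are transverse.
\item $b_i$ points where $t_1=t_2=s_i$ and the intersection number is $1$, and $b_0$ points where $t_1=t_2\notin S$. Here $t_1$ and $t_2$ have order one in $\sqrt x$.
\item $c_i$ points where $t_1=t_2=s_i$ and the intersection number is $2$. Here $t_j=s_i+a_jx+\cdots$ are series in $\sqrt x$ with $a_j\neq0$, and $t_1-t_2$ has order $k\in\frac12\Z$, $k\geq1$, in $x$.
\end{itemize}
We name the types of points by these letters, and write $\ell,b,c$ for the sums over $i=1,\dots,5$. A line in the branch curve adds $1$ to the intersection numbers, so in (\ref{genus}) we have $v\leq p+b$. The zeros of $(t_1-t_2)^2$ give
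\begin{equation}\label{disc}
2n=b_0+b+\sum2k.
\end{equation}

\begin{lemma}\label{xi}
Put $v_j=P(t_j)/(dt_j)^2$. The equation
$$\frac{t_1-\xi}{t_2-\xi}=\frac{v_1}{v_2}$$
defines a map $\xi:B\to\P^1$ of degree $\delta=4-4\gamma-p-b-b_0$, and
\begin{equation}\label{count}
n+2\delta=\ell+b+2c.
\end{equation}
If $\delta=0$, then $n\leq b_0$. If $\delta>0$, then $\ell_i+b_i+c_i\leq\delta$ for $i=1,\dots,5$.
\end{lemma}

\begin{proof}
Invariantly, $v_j$ is a section of $T_B^2\otimes t_j^*\sO(1)$. Let $L(t)=L_1t-L_0$ be the linear form with $L(t_j)=v_j$. Its coefficients are rational sections of $T_B^2$, and $\xi=L_0/L_1$. We claim that $L$ is holomorphic, with simple zeros at the points of types $p$, $b_0$, $b_i$ and no other zeros.

Where $t_1\neq t_2$ this is clear, since $v_j$ has a simple zero if $t_j$ is transverse and is a unit otherwise. At a point of type $b_0$ or $b_i$ we have $v_{1,2}=x\,u(\pm\sqrt x)$. Here $u$ is a unit in the first case and has a simple zero in the second. So $L/x$ is holomorphic and non-zero, and $\xi=s_i$ in the second case. At a point of type $c_i$, expanding $(v_1-v_2)/(t_1-t_2)$ and using $v_1=L_1(t_1-\xi)$ gives
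$$L_1(0)=\frac{(1-2k)P'(s_i)}{a_1a_2}\neq0,\qquad\xi=s_i+\Big(a_1+\frac{a_2}{2k-1}\Big)x+\cdots.$$
This proves the claim, and with it the value of $\delta$.

The product $v_1v_2$ is a section of a line bundle of degree $n+8-8\gamma$. It vanishes to order $1,2,2,3,2$ at the points of types $\ell_i,p,b_0,b_i,c_i$, which gives (\ref{count}). Since $\xi=s_i$ at the points of types $\ell_i,b_i,c_i$, the last assertion follows. Finally, if $k>1$ at some point, then $a_1=a_2$ and $\xi$ is not constant. So for $\delta=0$ all $k$ equal $1$, and (\ref{disc}) and (\ref{count}) give $2n\leq b_0+n$.
\end{proof}

Put $\nu_i=c_i+b_i/2$ and $\nu=\sum\nu_i$. Let $z$ be the number of indices with $\nu_i=0$, and put
$$\Theta=z+2\sum_{i=1}^5\nu_i(\nu_i+1).$$

\begin{lemma}\label{bmy}
Let $\phi$ be admissible and birational onto its image. Assume that $\delta>0$, $b_0\leq1$ and $M:=n+2-\delta-b_0\geq4\delta$. Then
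$$\Theta\leq R:=n^2+5n+12-\tfrac32\delta-\tfrac92b_0-\tfrac32M^2.$$
\end{lemma}

\begin{proof}
Let $H\to\P^1$ be the $(\Z/2)^4$-cover branched over $S$; it has genus $5$. Let $\Delta$ and $Z$ be the preimages in $H\times H$ of the diagonal and of $\phi(B)$. Intersection numbers, Euler numbers and sums over points on $H\times H$ are divided by $256$ throughout. Then $K_{H\times H}$, $\Delta$ and $Z$ behave like classes of bidegree $(\frac12,\frac12)$, $(1,1)$ and $(n,n)$ on $\P^1\times\P^1$.

Over $s_i$ a local coordinate on $H$ is $\sqrt{t-s_i}$. From the list of types we see that all branches of $Z$ are smooth. The first projection of the normalization of $Z$ is ramified, and simply so, exactly where $t_2$ is transverse and $t_1$ is not. So the normalization has canonical degree $(n+\ell)/2$. By adjunction, the delta invariants of the singular points of $Z$ add up to $n^2+(n-\ell)/4$.

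There are $64$ points over $(s_i,s_i)$. At each of them $\Delta$ has a node and $Z$ has $4\nu_i$ branches. A point of type $c_i$ with $k>1$ gives two branches with contact of order $2k-1$ with each branch of $\Delta$. All other branches of $Z$ are transversal to $\Delta$. Let $U$ be the complement of these $5\cdot64$ points, and $\tilde Z$ the normalization of $Z\cap U$. Using (\ref{count}),
$$e(U)=-1,\qquad e(\Delta\cap U)=-3,\qquad e(\tilde Z)=-\frac{n+\ell}2-\nu=-(n+\delta).$$
In $U$, the curves $\Delta$ and $Z$ meet only over the point of type $b_0$, if there is one, and they cross normally there.

We blow up the points over $(s_i,s_i)$ for which $\nu_i>0$. Then we keep blowing up the points where $\Delta$ meets the exceptional locus, as long as $Z$ passes through them. Each of these later steps involves $128$ points, at which $Z$ has an even multiplicity $2j\geq2$. By (\ref{disc}), the sum over the later steps is
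$$\sum j=\sum(2k-2)=2n-b_0-2\nu.$$
The delta invariants of $Z\cap U$ therefore add up to at most
\begin{align*}
\delta_U&=n^2+\frac{n-\ell}4-\frac14\sum\binom{4\nu_i}2-\frac12\sum\binom{2j}2\\
&=n^2+n-\frac{\delta+b_0}2-2\sum\nu_i^2-\sum j^2.
\end{align*}
Put $\zeta=1/M$. Finally we blow up, once, each point of $U$ where $Z$ has multiplicity greater than $2/\zeta$. Let $W$ be the resulting surface and $E$ the reduced exceptional divisor. Denoting strict transforms by the same letters, put
$$D=E+(1-2\zeta)\Delta+\zeta Z.$$
The divisor $K_W$ is effective, hence so is $K_W+D$.

We check that $(W,D)$ is log canonical. At a point off $\Delta$, the square of the slope of a branch of $Z$ is a fixed non-zero multiple of $v_1/v_2$. So the tangent direction determines the value of $\xi$. Each point of $B$ gives at most four branches there, so at most $4\delta$ branches share a tangent. Over $(s_i,s_i)$ there are only $4\nu_i\leq4\delta$ branches altogether. Since $4\delta\zeta\leq1$, the divisor $\zeta Z$ has local intersection numbers at most $1$ with $E$. The same holds for the exceptional curve obtained by blowing up any remaining singular point of $Z$ off $E$, and the crepant coefficient of that curve is at most $1$. Inversion of adjunction gives the assertion.

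Consider a point of $U$ where $Z$ has multiplicity $\mu\geq2$, and put $m=\mu\zeta$. We compute its contribution to $3\eorb-(K_W+D)^2$, beyond the terms coming from $e(U)$ and $e(\tilde Z)$. If $m\leq2$, it is $3(e_x-1+m)\leq3m^2/4$. If $m>2$, it is at most $3(m-1)+(m-2)^2$. As $\zeta\leq1/4$, both are at most $3\zeta^2\binom\mu2$. The points of $E$ have weight at most $0$, and the nodes of $\Delta$ which were not blown up have weight $4\zeta^2$. Theorem \ref{langer} now gives
\begin{align*}
0\leq{}&3\big(-1+3(1-2\zeta)+(n+\delta)\zeta+b_0\zeta(1-2\zeta)+(\delta_U+z)\zeta^2\big)\\
&-2\big(\tfrac32+(n-2)\zeta\big)^2+4\zeta^2\sum_{\nu_i>0}(\nu_i-1)^2+2\zeta^2\sum(j-1)^2.
\end{align*}
For $j\geq1$ one has $2(j-1)^2-3j^2\leq-3j$. Inserting the values of $\delta_U$ and $\sum j$, we obtain
$$0\leq\tfrac32-3M\zeta+\big(n^2+5n+12-\tfrac32\delta-\tfrac92b_0-\Theta\big)\zeta^2.$$
As $\zeta=1/M$, this is the lemma.
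\end{proof}

\begin{lemma}\label{hyper}
If $f$ is of type {\rm(C)}, then $F$ is hyperelliptic and $g\leq7$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $n+v\leq b_0+p+b=4-4\gamma$, and (\ref{genus}) gives $g\leq1$. So $\delta>0$. Hence $\gamma=0$ and $F$ is hyperelliptic. For any admissible map with $\delta>0$, Lemma \ref{xi} gives
\begin{equation}\label{cbound}
n-3\delta\leq c\leq5\delta-b.
\end{equation}

Assume $g\geq8$. Then $18\leq n+v\leq8\delta+p$. This leaves three possibilities:
\begin{itemize}
\item $\delta=4$, and $n\geq18$ is even;
\item $\delta=3$, $b_0\leq1$ and $n\geq17+b_0$;
\item $\delta=2$, $b_0=0$ and $n\geq16$.
\end{itemize}
Let $m$ be the degree of $\phi$ onto its image. The normalization of the image is again an admissible map, and $\xi$ factors through it. Passing to it divides $n$, $\delta$ and $b_0$ by $m$. So we may assume that $\phi$ is birational onto its image, and that either $(\delta,n)=(4,18)$ or its invariants are in the first three columns below. Lemma \ref{bmy} applies in each case.

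\begin{center}
\begin{tabular}{c|c|c|c|c}
$\delta$&$b_0$&$n\geq$&$R\leq$&$\Theta\geq$\\ \hline
4&0&20&$20$&32\\
3&0&17&$-5/2$&32\\
3&1&18&$33$&36\\
2&0&9&$27/2$&14\\
1&0&5&$13/2$&11
\end{tabular}
\end{center}

The fourth column holds because $R$ decreases with $n$ in these ranges. The fifth follows from (\ref{cbound}) and $\Theta\geq\max(5+3c,\,4c)$. Every row contradicts Lemma \ref{bmy}.

Let $(\delta,n)=(4,18)$. Then $R=36$ and $p=b=b_0=0$. Intersecting $D_\phi$ with $B\times\{s_i\}$ shows that $\ell_i$ is even. Since $\ell_i+c_i\leq4$, the number $\ell_i+2c_i$ is at most $4$ if $c_i\leq1$, and at most $6$ if $c_i\leq3$. By (\ref{count}) these five numbers add up to $26$. So either some $c_i$ equals $4$, or three of the $c_i$ are at least $2$. In both cases $\Theta\geq38$, a contradiction.
\end{proof}

\section{Examples}

\begin{example}\label{ex9}
The function $\varphi$ has six simple critical points $0,\infty,\pm1,\pm\sqrt{-1}$, and its critical values are the cube roots of unity. So the pencil $\varphi(x)=t\varphi(y)$, of bidegree $(4,4)$, has $32$ distinct base points. For $t=0,\infty$ the member consists of eight rulings. For other $t$ it is singular only at pairs of critical points. Then $t^3=1$, and the singular points are nodes. Thus $f_9$ is semi-stable of genus $9$, with five singular fibres.
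\end{example}

\begin{example}\label{ex5}
The involution $(x,y)\mapsto(-x,-y)$ acts freely on the smooth fibres of $f_9$, and $(x,y)\mapsto(-x,y)$ has eight fixed points on each of them. The quotients are families of nodal curves of genus $5$ and $3$, smooth outside the same five points. They are not isotrivial, since the fibre over $0$ has only rational components. By \cite{Tan}, their relatively minimal models have exactly five singular fibres.
\end{example}

\begin{example}\label{ex4}
On the cubic surface $x_1^3+x_2^3+x_3^3+x_4^3=0$ consider the pencil
$$x_1x_2=t\,x_3x_4.$$
It has genus $4$ and twelve distinct base points, so the Milnor numbers of its members add up to $33$. The members $t=0,\infty$ have three nodes each. The other critical points are the $27$ points with $x_1^3=x_2^3=-x_3^3=-x_4^3$, and there $t^3=1$. Hence all singular points are nodes, and there are five singular fibres.
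\end{example}

\begin{example}[Beauville \cite{B1}]\label{ex6}
An isogeny of elliptic curves of degree $g+1$ induces, modulo $\pm1$, a map $h:\P^1\to\P^1$ with simple ramification over at most four points. Let $\iota$ be the involution of the target induced by translation by a point of order two. It permutes these four points and fixes none of them. The double cover of $\P^1\times\P^1$ branched along the graphs of $h$ and $\iota h$ gives a semi-stable family of genus $g$. It is smooth away from the four points and the two fixed points of $\iota$. So $s(g)\leq6$.
\end{example}

\section{Proof of theorems and corollary}

{\bf Proof of Theorem \ref{modular}}:\quad By Lemmas \ref{types}, \ref{trigonal} and \ref{hyper}, the family is of type (A). The base points are distinct by Lemma \ref{teich}, which proves a). Part b) follows from Lemmas \ref{teich} and \ref{arith}.\qed\\

{\bf Proof of Theorem \ref{main}}:\quad Type (B) is excluded by Lemma \ref{trigonal}, and type (C) by Lemma \ref{hyper} and the hypothesis. So $f$ is of type (A) with $d=g-1\geq6$. By Lemma \ref{nine} we have $g=9$, and there is at most one such family. By Example \ref{ex9} it is $f_9$.\qed\\

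{\bf Proof of Corollary \ref{cor}}:\quad For $g\geq2$ we have $5\leq s(g)\leq6$, by \cite{Tan} and Example \ref{ex6}. Five singular fibres occur in genus $2$ by \cite[\S4]{Tan}, in genus $3,4,5,9$ by Examples \ref{ex9}--\ref{ex4}, and in genus $6$ for the Wiman-Edge pencil \cite{DFL}. By Theorem \ref{main} they do not occur for $g=8$ or $g\geq10$.\qed

\begin{thebibliography}{XXX}
\bibitem{B1} Beauville, A.: Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\P^1$. Ast\'erisque {\bf 86} (1981) 97--108.
\bibitem{B2} Beauville, A.: Les familles stables de courbes elliptiques sur $\P^1$ admettant quatre fibres singuli\`eres. C. R. Acad. Sci. Paris {\bf 294} (1982) 657--660.
\bibitem{BW} Burns, D., Wahl, J.: Local contributions to global deformations of surfaces. Invent. Math. {\bf 26} (1974) 67--88.
\bibitem{CZ} Casta\~neda, M., Zamora, A. G.: Semistable fibrations over $\P^1$ with five singular fibers. Bol. Soc. Mat. Mex. {\bf 25} (2019) 13--19.
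\bibitem{CMZ} Casta\~neda-Salazar, M., Mendes Lopes, M., Zamora, A.: Towards the classification of semistable fibrations having exactly five singular fibers. arXiv:2312.08126.
\bibitem{CP} Cheltsov, I., Prokhorov, Yu.: Del Pezzo surfaces with infinite automorphism groups. Algebraic Geometry {\bf 8} (2021) 319--357.
\bibitem{DFL} Dolgachev, I., Farb, B., Looijenga, E.: Geometry of the Wiman-Edge pencil, I: algebro-geometric aspects. Eur. J. Math. {\bf 4} (2018) 879--930.
\bibitem{FL} Farb, B., Looijenga, E.: Geometry of the Wiman-Edge pencil and the Wiman curve. arXiv:1912.12280.
\bibitem{G} Griffiths, P. (ed.): Topics in transcendental algebraic geometry. Ann. of Math. Stud. {\bf 106}, Princeton Univ. Press, 1984.
\bibitem{HLZ} Hu, T., L\"u, X., Zuo, K.: Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics. arXiv:2611.39609.
\bibitem{La} Langer, A.: Logarithmic orbifold Euler numbers of surfaces with applications. Proc. London Math. Soc. {\bf 86} (2003) 358--396.
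\bibitem{Ma} Masur, H.: On a class of geodesics in Teichm\"uller space. Ann. of Math. {\bf 102} (1975) 205--221.
\bibitem{Mi} Miyaoka, Y.: The orbibundle Miyaoka-Yau-Sakai inequality and an effective Bogomolov-McQuillan theorem. Publ. RIMS {\bf 44} (2008) 403--417.
\bibitem{Mo} M\"oller, M.: Variations of Hodge structures of a Teichm\"uller curve. J. Amer. Math. Soc. {\bf 19} (2006) 327--344.
\bibitem{Ro} Royden, H. L.: Automorphisms and isometries of Teichm\"uller space. Ann. of Math. Stud. {\bf 66} (1971) 369--383.
\bibitem{Sch} Schmid, W.: Variation of Hodge structure: the singularities of the period mapping. Invent. Math. {\bf 22} (1973) 211--319.
\bibitem{St} Steenbrink, J.: Limits of Hodge structures. Invent. Math. {\bf 31} (1976) 229--257.
\bibitem{STZ} Sun, X., Tan, S.-L., Zuo, K.: Families of $K3$ surfaces over curves reaching the Arakelov-Yau type upper bounds and modularity. Math. Res. Lett. {\bf 10} (2003) 323--342.
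\bibitem{Tan} Tan, S.-L.: The minimal number of singular fibers of a semistable curve over $\P^1$. J. Alg. Geom. {\bf 4} (1995) 591--596.
\bibitem{TTZ} Tan, S.-L., Tu, Y., Zamora, A. G.: On complex surfaces with 5 or 6 semistable singular fibers over $\P^1$. Math. Z. {\bf 249} (2005) 427--438.
\bibitem{Ve} Veech, W. A.: Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards. Invent. Math. {\bf 97} (1989) 553--583.
\bibitem{VZ} Viehweg, E., Zuo, K.: A characterization of certain Shimura curves in the moduli stack of abelian varieties. J. Diff. Geom. {\bf 66} (2004) 233--287.
\end{thebibliography}

\end{document}
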